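\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\dual}[2]{\langle #1 , #2 \rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
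\numberwithin{equation}{section}

\title[From limit-case admissibility to $L^p$]{From limit-case admissibility to $L^p$:\\ energy weights for positive infinite-dimensional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For positive linear systems with unbounded control and observation, admissibility in the limit-cases $L^1$ and $L^\infty$ can be derived from the order structure. We show that these two cases account for all energy estimates at the exponents in between. If a positive system on $L^p$, $1<p<\infty$, satisfies some energy estimate, then after a change of density that preserves the state space it satisfies one on every $L^q$, $1\le q\le\infty$, with growth rate and gain as close to optimal as desired. In particular, every positive contraction semigroup on $L^p$ is, after an arbitrarily small rescaling, similar to a doubly sub-Markovian semigroup; the best similarity constant is $p^{1/p}(p')^{1/p'}$. We also prove a Kalman--Yakubovich--Popov lemma for positive systems, a version of the Weiss conjecture that is uniform in the mass density, and an $L^p$-version of Desch's perturbation theorem. No compactness, analyticity or irreducibility is assumed.
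\end{abstract}

\maketitle

\section{Introduction}

We consider linear systems
\[
    \dot x(t)=Ax(t)+Bu(t),\qquad y(t)=\calC\big(x(t),u(t)\big),\qquad t\ge 0,
\]
whose state, input and output spaces are $L^p$-spaces with $1<p<\infty$. Here $A$ generates a $C_0$-semigroup, while $B$ and $\calC$ may be unbounded, as happens when a partial differential equation is controlled and observed on the boundary \cite{Staffans,TW}. For concrete equations, admissibility, stability and bounds on the gain are mostly read off from an estimate
\begin{equation}\label{eq:intro}
    \frac{\mathrm d}{\mathrm dt}\int_\Omega w\abs{x}^p\dx\mu+\norm{y}^p
    \le p\,\omega\int_\Omega w\abs{x}^p\dx\mu+\gamma^p\norm{u}^p,
\end{equation}
in which the function $w$ is bounded above and away from zero; see for instance \cite{BC}. We call such a function an \emph{energy weight}. For large $\omega$ and $\gamma$, an integration by parts often gives \eqref{eq:intro} with a constant or an exponential weight. It is much less clear whether some weight captures the true growth rate and the true gain.

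We study this question for positive systems. Arora, Gl\"uck, Paunonen and Schwenninger \cite{AGPS}, extending work of Wintermayr, showed that positivity yields admissibility in the two limit-cases. Observation operators with values in $L^1$ are handled by the additivity of the norm, and control operators defined on $L^\infty$ by order-boundedness. Neither mechanism is available for $1<p<\infty$, and the result of \cite{AGPS} for these exponents needs analyticity and ultracontractivity. Since then, $L^\infty$-admissibility has been shown to imply continuity of mild solutions \cite{APS}, converse Lyapunov theorems for input-to-state stability have been proved \cite{BM}, and stability criteria for positive boundary control systems have been obtained \cite{GM,GZZL}. The Lyapunov functions supplied by general converse theorems are, however, not of the form in \eqref{eq:intro}. The same is true of the solutions of the general Kalman--Yakubovich--Popov (KYP) inequality, which may moreover be unbounded \cite{AS}.

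In finite dimensions the answer is a cornerstone of positive systems theory. A stable positive system has a diagonal quadratic storage function for every gain that exceeds the static gain. This is due to Tanaka and Langbort \cite{TL}, and Rantzer \cite{Rantzer} proved the corresponding KYP lemma. The classical recipe for the weight is $w=\psi\varphi^{1-p}$, where $\varphi$ and $\psi$ are positive supersolutions of the stationary equation and of its dual. The same expression occurs in the relative entropy method \cite{MMP}. Supersolutions are easy to find in infinite dimensions as well, but $\psi\varphi^{1-p}$ is then in general not bounded above or below, so that the estimate concerns a different state space. Similarly, Weis \cite{Weis82} showed that a positive operator on $L^p$ becomes bounded on $L^1$ and $L^\infty$ after a change of density, but this gives no uniform control of its powers.

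Our main result, Theorem~\ref{thm:main}, removes this obstruction. \emph{If a positive system has an energy weight for some $\omega$ and $\gamma$, then it has one of the form $\psi\varphi^{1-p}$ for every $\omega$ above the spectral bound and every $\gamma$ above the norm of the transfer function at $\omega$.} The function $\varphi$ gives an $L^\infty$-estimate by comparison, $\psi$ gives an $L^1$-estimate by additivity, and \eqref{eq:intro} is the interpolant of the two. In this sense the mechanisms of \cite{AGPS} produce all $L^p$-energy estimates of positive systems. The result appears to be new even without inputs and outputs. In that case it says that a positive contraction semigroup on a single $L^p$-space, multiplied by $e^{-\varepsilon t}$, is similar to one that is contractive on the whole $L^q$-scale (Corollary~\ref{cor:semigroup}).

Section~\ref{sec:kyp} contains the first half of the proof, a KYP lemma with prescribed bounds on the weight. The factorisation is constructed in Section~\ref{sec:limit}. In Section~\ref{sec:admissibility} we derive a stationary criterion for $L^p$-admissibility, and show that the Weiss conjecture holds for positive contraction semigroups, with equal constants, when both of its sides are required uniformly in the mass density. We do not characterise admissibility for one fixed density: having an energy weight is a strictly stronger property (Examples~\ref{exa:admissibility}). Section~\ref{sec:perturbation} treats positive perturbations, and Appendix~\ref{app:euler} supplies an approximation lemma. We first describe the setting.

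\subsection*{Lebesgue spaces and weights}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. All spaces are real and all measures are $\sigma$-finite. We write $\dual{f}{g}$ for the integral of $fg$ and set $Jx:=\abs{x}^{p-1}\operatorname{sgn}x$. A function is \emph{strictly positive} if it is positive almost everywhere. A \emph{weight} is a function $w\in L^\infty$ with $w\ge c$ for some number $c>0$; it defines the equivalent norm $\norm{x}_w:=\dual{w}{\abs{x}^p}^{1/p}$. Products of $L^p$-spaces are regarded as $L^p$-spaces over the disjoint union. We put
\[
    k_p:=p^{1/p}(p')^{1/p'}\le 2.
\]

\subsection*{Semigroups and positive systems}

Let $A$ generate a positive $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$. We denote its spectral bound by $s(A)$, its domain with the graph norm by $X_1$, and its extension to the extrapolation space $X_{-1}$ by $A_{-1}$; see \cite{EN}. The resolvent $R(\lambda,A)$ is positive for all $\lambda>s(A)$. An operator $B\in\calL(U,X_{-1})$ is \emph{positive} if $R(\lambda,A_{-1})B\colon U\to X$ is positive for all $\lambda>s(A)$; compare \cite[Sections~2.2 and~4.1]{AGPS}. We endow
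\[
    \calD:=\{z=(x,u)\in X\times U:\ \calA z:=A_{-1}x+Bu\in X\}
\]
with the graph norm of $\calA$ and with the cone $\calD_+:=\calD\cap(X_+\times U_+)$. The components of $z\in\calD$ are always called $x$ and $u$.

\begin{assumption}\label{ass}
    Let $X=L^p(\Omega,\mu)$, $U=L^p(\mu_U)$ and $Y=L^p(\mu_Y)$, where $U$ and $Y$ may be $\{0\}$. Let $A$ generate a positive $C_0$-semigroup on $X$, and let $B\in\calL(U,X_{-1})$ and $\calC\in\calL(\calD,Y)$ be positive.
\end{assumption}

No admissibility is assumed. We set $Cx:=\calC(x,0)$ for $x\in X_1$. The \emph{transfer function} $G(\lambda)u:=\calC(R(\lambda,A_{-1})Bu,u)$ is norm continuous on $(s(A),\infty)$. A \emph{trajectory} consists of $x\in\mathrm C^1([0,\tau];X)$ and $u\in\mathrm C([0,\tau];U)$ with $\dot x=A_{-1}x+Bu$, together with the output $y=\calC(x,u)$. Every $z\in\calD$ is the initial value of a trajectory, namely of $t\mapsto\big(x+\int_0^tT(s)\calA z\dx s,\,u\big)$.

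For $\lambda>\max\{0,s(A)\}$, the implicit Euler step is the positive bijection
\[
    E_\lambda\colon X\times U\to\calD,\qquad E_\lambda(f,u):=\big(R(\lambda,A_{-1})(\lambda f+Bu),\,u\big).
\]
Thus $z=E_\lambda(f,u)$ means that $\calA z=\lambda(x-f)$. In this case the convexity of $\abs{\,\cdot\,}^p$ gives the pointwise inequality
\begin{equation}\label{eq:convex}
    \lambda\big(\abs{f}^p-\abs{x}^p\big)\ge -p\,(\calA z)\,Jx .
\end{equation}

\section{Energy weights of positive systems}\label{sec:kyp}

Let $\omega\in\bbR$ and $\gamma\ge0$. A weight $w$ on $\Omega$ is an \emph{energy weight of type $(\omega,\gamma)$} if
\begin{equation}\label{eq:energy}
    p\dual{\calA z}{wJx}+\norm{\calC z}^p\le p\,\omega\norm{x}_w^p+\gamma^p\norm{u}^p\qquad(z\in\calD).
\end{equation}
This is equivalent to \eqref{eq:intro} along all trajectories, and it implies that $B$ and $C$ are $L^p$-admissible. We first characterise the solvability of such inequalities and then determine which types occur.

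\subsection{A Kalman--Yakubovich--Popov lemma}

Two output operators are allowed in the next theorem because of the application in Section~\ref{sec:perturbation}.

\begin{theorem}\label{thm:kyp}
    Let $X,U,A,B$ be as in Assumption~\ref{ass}, and let $\calC_1,\calC_2\in\calL(\calD,Z)$ be positive operators into an $L^p$-space $Z$. Let $\gamma\ge0$ and $0\le a\le b<\infty$, and put
    \[
        \sigma(z):=\dual{\abs{\calC_1z}}{\abs{\calC_2z}^{p-1}}-\gamma^p\norm{u}^p .
    \]
    The following are equivalent.
    \begin{enumerate}[\upshape(i)]
        \item There is a measurable function $w$ with $a\le w\le b$ such that
        \[
            p\dual{\calA z}{wJx}+\sigma(z)\le0\qquad(z\in\calD).
        \]
        \item One has $\sigma(z)\le p\dual{b(\calA z)^--a(\calA z)^+}{x^{p-1}}$ for all $z\in\calD_+$.
    \end{enumerate}
    If $a=0$ and $s(A)<0$, then they are also equivalent to:
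    \begin{enumerate}[\upshape(i),start=3]
        \item One has $\sigma(z)\le pb\dual{-\calA z}{x^{p-1}}$ for all $z\in\calD_+$ with $\calA z\le0$.
    \end{enumerate}
\end{theorem}

Condition (iii) involves only the steady states $x=R(0,A_{-1})(f+Bu)$ that belong to positive sources $f$ and positive inputs $u$. The proof combines the reduced function of potential theory with a minimax argument of the kind used in Maurey's factorisation theory \cite{Maurey}. The latter rests on the following standard fact.

\begin{lemma}\label{lem:concave}
    If $M$ is a positive operator between $L^p$-spaces, then $g\mapsto(Mg^{1/p})^p$ is a concave map between the positive cones of the corresponding $L^1$-spaces.
\end{lemma}

\begin{proof}
    Let $f_1,f_2\ge0$ and $f=(f_1^p+f_2^p)^{1/p}$. For rational $t_1,t_2\ge0$ with $t_1^{p'}+t_2^{p'}\le1$ we have $t_1f_1+t_2f_2\le f$, and so $t_1Mf_1+t_2Mf_2\le Mf$. Taking the supremum gives $(Mf_1)^p+(Mf_2)^p\le(Mf)^p$. The map is therefore superadditive, and it is positively homogeneous.
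\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kyp}]
    The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are immediate. For the converse implications fix $\lambda>\max\{0,s(A)\}$.

    \emph{Step 1.} We show that each of (ii) and (iii) implies
    \begin{equation}\label{eq:discrete}
        \sigma(z)\le\lambda\int_\Omega b\,(f^p-x^p)^+-a\,(f^p-x^p)^-\dx\mu
    \end{equation}
    whenever $f,u\ge0$ and $z=E_\lambda(f,u)$. Under (ii) this follows from \eqref{eq:convex}, because $t\mapsto bt^+-at^-$ is increasing and positively homogeneous.

    Now assume (iii), with $a=0$ and $s(A)<0$. Write $x=Sf+g$, where $S:=\lambda R(\lambda,A)$ and $g:=R(\lambda,A_{-1})Bu$. The spectral radius of $S$ is less than $1$. The sequence given by $f_0=f$ and $f_{n+1}=f\vee(Sf_n+g)$ increases and is dominated by $(I-S)^{-1}(f+g)$. Its limit $\hat f$ satisfies $\hat f=f\vee\hat x$, where $\hat z=(\hat x,u):=E_\lambda(\hat f,u)$. Hence $\hat z\ge z$ and $\calA\hat z=\lambda(\hat x-\hat f)\le0$. By (iii) and \eqref{eq:convex},
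    \[
        \sigma(z)\le\sigma(\hat z)\le\lambda b\int_\Omega\hat f^p-\hat x^p\dx\mu .
    \]
    At points where $\hat f>\hat x$ we have $\hat f=f$. As $\hat x\ge x$, it follows that $\hat f^p-\hat x^p\le(f^p-x^p)^+$, which proves \eqref{eq:discrete}.

    \emph{Step 2.} The set $W:=\{w\in L^\infty(\mu):a\le w\le b\}$ is convex and weak${}^*$-compact. For $w\in W$, $f,u\ge0$ and $z=E_\lambda(f,u)$, consider
    \[
        \sigma(z)-\lambda\dual{w}{f^p-x^p}.
    \]
    This expression is affine and weak${}^*$-continuous in $w$. It is concave in the variable $(f^p,u^p)$, by Lemma~\ref{lem:concave} and because $(s,t)\mapsto s^{1/p}t^{1/p'}$ is concave and increasing. Its minimum over $W$ is at most $0$ by \eqref{eq:discrete}. Ky Fan's minimax theorem \cite{Fan} allows us to interchange the minimum over $W$ and the supremum over $(f^p,u^p)$. So there is a single $w_\lambda\in W$ such that
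    \begin{equation}\label{eq:discrete-weight}
        \sigma(z)\le\lambda\dual{w_\lambda}{\abs{f}^p-\abs{x}^p},\qquad z=E_\lambda(f,u),
    \end{equation}
    for all $f,u\ge0$. Replacing an arbitrary pair $(f,u)$ by $(\abs f,\abs u)$ can only increase $\abs{x}$, $\abs{\calC_1z}$ and $\abs{\calC_2z}$. Therefore \eqref{eq:discrete-weight} holds for all $(f,u)\in X\times U$.

    \emph{Step 3.} Let $w\in W$ be a weak${}^*$-cluster point of $(w_\lambda)$ as $\lambda\to\infty$. Given $z\in\calD$, apply \eqref{eq:discrete-weight} to $f=x-\lambda^{-1}\calA z$. By dominated convergence, $\lambda(\abs f^p-\abs x^p)$ tends to $-p(\calA z)Jx$ in the norm of $L^1(\mu)$. This gives (i).
\end{proof}

\subsection{Optimal growth rate and gain}

If there is an energy weight of type $(\omega,\gamma)$, then $A-\omega$ is dissipative for an equivalent norm, so $s(A)\le\omega$. Inserting $z=(R(\lambda,A_{-1})Bu,u)$ into \eqref{eq:energy} shows in addition that $\norm{G(\lambda)}\le\gamma$ for all $\lambda>\omega$. Apart from borderline cases, there are no other restrictions on the type.

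\begin{theorem}\label{thm:bounded-real}
    Suppose that Assumption~\ref{ass} holds and that there is an energy weight of some type. Then there is an energy weight of type $(\omega,\gamma)$ for all $\omega>s(A)$ and $\gamma>\norm{G(\omega)}$.
\end{theorem}

\begin{proof}
    Replacing $A$ by $A-\omega$, we may assume that $\omega=0$. Let $w_1$ be an energy weight of type $(\omega_1,\gamma_1)$, where we may take $\omega_1\ge0$, and put $\lambda:=\omega_1+1$. For $f\in X_+$ let $x_0:=R(0,A)f$ and $x_1:=R(\lambda,A)f$. Then $x_0=x_1+\lambda R(0,A)x_1\ge x_1$. Applying \eqref{eq:energy} to $(x_1,0)$ gives
    \[
        p\norm{x_1}_{w_1}^p+\norm{Cx_1}^p\le p\dual{f}{w_1x_1^{p-1}}\le p\norm{w_1}_\infty\dual{f}{x_0^{p-1}} .
    \]
    Since $R(0,A)$ and $CR(0,A)$ are bounded, there is a constant $c$, independent of $f$, such that
    \begin{equation}\label{eq:potentials}
        \norm{x_0}^p+\norm{Cx_0}^p\le c\dual{f}{x_0^{p-1}} .
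    \end{equation}

    Consider the extended output $\widetilde\calC z:=(\calC z,\delta x)\in Y\times X$ and its transfer function $\widetilde G$. Choose $\delta>0$ and $\gamma_2$ such that $\norm{\widetilde G(0)}<\gamma_2<\gamma$. If $z\in\calD_+$ and $f:=-\calA z\ge0$, then $x=x_0+R(0,A_{-1})Bu\ge x_0$ and $\widetilde\calC z=\widetilde\calC(x_0,0)+\widetilde G(0)u$. So by \eqref{eq:potentials} there is a constant $b$ such that, for all these $z$,
    \[
        \norm{\widetilde\calC z}^p\le\gamma_2^p\norm{u}^p+pb\dual{-\calA z}{x^{p-1}} .
    \]
    Theorem~\ref{thm:kyp} with $\calC_1=\calC_2=\widetilde\calC$ yields a bounded function $w_0\ge0$ with
    \[
        p\dual{\calA z}{w_0Jx}+\norm{\calC z}^p+\delta^p\norm{x}^p\le\gamma_2^p\norm{u}^p\qquad(z\in\calD).
    \]
    Choose $\varepsilon>0$ such that $\varepsilon p\,\omega_1\norm{w_1}_\infty\le\delta^p$ and $\gamma_2^p+\varepsilon\gamma_1^p\le\gamma^p$. Then $w_0+\varepsilon w_1$ is an energy weight of type $(0,\gamma)$.
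\end{proof}

If $s(A)<0$ and $\gamma>\norm{G(0)}$, then the continuity of $G$ lets us take $\omega<0$. The function $\norm{\,\cdot\,}_w^p$ is then a coercive Lyapunov function for input-to-state stability. It also decays exponentially along every trajectory with $\gamma\norm{u(t)}\le\norm{y(t)}$, and thus under every feedback of gain at most $1/\gamma$, which need not be linear or positive. For $U=Y=\{0\}$ the theorem sharpens, for quasi-contractive semigroups, the equality of spectral bound and growth bound due to Weis \cite{Weis95}.

\begin{example}
    Let $U=Y$ be any $L^p$-space and $X=L^p((0,1);U)$. Let $K\in\calL(U)$ be positive, and let $N\in\calL(X)$ be such that $N+c$ is positive for some $c\in\bbR$. The system
    \[
        \partial_tx=-\partial_sx+Nx,\qquad x(t,0)=Kx(t,1)+u(t),\qquad y(t)=x(t,1)
    \]
    covers flows in infinite networks and age-structured populations with further traits. The states in $\calD$ belong to $W^{1,p}((0,1);U)$. For $w(s)=e^{\kappa s}$ one has
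    \[
        p\dual{-\partial_sx}{wJx}=\norm{x(0)}^p-e^\kappa\norm{x(1)}^p+\kappa\norm{x}_w^p .
    \]
    So \eqref{eq:energy} holds for $e^\kappa=1+2^{p-1}\norm{K}^p$ and large $\omega,\gamma$. For large $\lambda$, Neumann series solve the stationary problem and show that its solution depends positively on the data. Hence Assumption~\ref{ass} holds by the Lumer--Phillips theorem. By Theorem~\ref{thm:bounded-real}, whenever this system is exponentially stable, a weighted $L^p$-norm proves it.
\end{example}

\section{Extrapolation to the limit-cases}\label{sec:limit}

\subsection{Positive systems}

Let $\varphi\in X$, $\psi\in X'$, $v\in U$ and $\eta\in Y'$ be strictly positive. For $1\le q\le\infty$ they determine the following norms of states, inputs and outputs, which may take the value $\infty$:
\[
    \norm{x}_{(q)}:=\Big\lVert\frac{x}{\varphi}\Big\rVert_{L^q(\varphi\psi\mu)},\quad
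    \norm{u}_{(q)}:=\Big\lVert\frac{u}{v}\Big\rVert_{L^q(v^p\mu_U)},\quad
    \norm{y}_{(q)}:=\Big\lVert\frac{y}{\eta^{p'-1}}\Big\rVert_{L^q(\eta^{p'}\mu_Y)} .
\]
The three measures are finite. For $q=1$ the norms are additive on the positive cones, and for $q=\infty$ they are the gauge norms of principal ideals. For $q=p$ we recover the norms of $U$ and $Y$, whereas $\norm{x}_{(p)}^p=\dual{\psi\varphi^{1-p}}{\abs x^p}$.

\begin{theorem}\label{thm:main}
    Suppose that Assumption~\ref{ass} holds. The following are equivalent.
    \begin{enumerate}[\upshape(i)]
        \item There is an energy weight of some type.
        \item For all $\omega>s(A)$ and $\gamma>\norm{G(\omega)}$ there are strictly positive $\varphi,\psi,v,\eta$ as above such that $\psi\varphi^{1-p}$ is a weight and every trajectory satisfies
        \begin{equation}\label{eq:all-q}
        \begin{split}
            \norm{e^{-\omega\tau}x(\tau)}_{(q)}^q&+\int_0^\tau\norm{e^{-\omega t}y(t)}_{(q)}^q\dx t\\
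            &\le\norm{x(0)}_{(q)}^q+\gamma^q\int_0^\tau\norm{e^{-\omega t}u(t)}_{(q)}^q\dx t
        \end{split}
        \end{equation}
        for all $q\in[1,\infty]$, with the usual modification for $q=\infty$.
    \end{enumerate}
    Moreover, if $w$ is an energy weight of type $(\omega_1,\gamma_1)$ and if $\omega>\omega_1$ and $\gamma>\gamma_1$, then in (ii) one can achieve $cw\le\psi\varphi^{1-p}\le k_p^p\,cw$ for a number $c>0$.
\end{theorem}

We work with the Euler step including its output. If $s(A)<0$ and $\lambda>0$, define the positive operator
\[
    M_\lambda\colon X\times U\to X\times Y,\qquad M_\lambda(f,u):=(x,\calC z),\quad\text{where } z=E_\lambda(f,u).
\]
We pair both products with their duals by $[(f_1,f_2),(g_1,g_2)]:=\lambda\dual{f_1}{g_1}+\dual{f_2}{g_2}$, and write $M_\lambda^*$ for the adjoint with respect to these pairings. The core of the proof is the following proposition.

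\begin{proposition}\label{prop:core}
    Suppose that Assumption~\ref{ass} holds and that, for some $\varepsilon\in(0,1)$,
    \begin{equation}\label{eq:strict}
        p\dual{\calA z}{Jx}+\varepsilon\norm{x}^p+(1+\varepsilon)\norm{\calC z}^p\le(1-\varepsilon)\norm{u}^p\qquad(z\in\calD).
    \end{equation}
    Then there are strictly positive $\varphi\in X$, $v\in U$, $\psi\in X'$ and $\eta\in Y'$ such that
    \begin{equation}\label{eq:comparable}
        (\varphi/p')^{p-1}\le\psi\le p\,\varphi^{p-1}
    \end{equation}
    and, for all $\lambda>0$,
    \begin{equation}\label{eq:super}
        M_\lambda(\varphi,v)\le(\varphi,\eta^{p'-1}),\qquad M_\lambda^*(\psi,\eta)\le(\psi,v^{p-1}).
    \end{equation}
\end{proposition}

This resembles the factorisation of Muckenhoupt weights, and as in \cite{CJR} we solve a primal and a dual inequality simultaneously by an iteration. The usual iteration converges because a constant factor is sacrificed in the analogue of \eqref{eq:super}. We cannot afford such a factor, since $M_\lambda$ has to be applied arbitrarily often. We solve a coupled obstacle problem instead, and bound its solution by testing with $\varphi\wedge\psi^{p'-1}$.

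\begin{proof}[Proof of Proposition~\ref{prop:core}]
    By \eqref{eq:strict} we have $s(A)<0$. Together with \eqref{eq:convex} it also gives
    \begin{equation}\label{eq:contraction}
        (\lambda+\varepsilon)\norm{x}^p+(1+\varepsilon)\norm{y}^p\le\lambda\norm{f}^p+(1-\varepsilon)\norm{u}^p
        \quad\text{if }(x,y)=M_\lambda(f,u).
    \end{equation}
    In particular, $S:=\lambda R(\lambda,A)$ has norm less than $1$. Fix strictly positive $f_0\in X$, $v_0\in U$ and $\eta_0\in Y'$, and put $\varphi_0:=R(0,A_{-1})(f_0+Bv_0)$. This function is strictly positive, because $\varphi_0\ge R(\lambda,A)f_0$ for all $\lambda>0$ and $\lambda R(\lambda,A)f_0\to f_0$ as $\lambda\to\infty$. The pair $(x_0,y_0):=M_\lambda(\varphi_0,v_0)$ satisfies
    \begin{equation}\label{eq:seed}
        \lambda(\varphi_0-x_0)=Sf_0\ge0 .
    \end{equation}

    \emph{Step 1: A truncated obstacle problem.} Fix $\lambda\ge1$ and $N\in\bbN$. For a positive element $\zeta=(\varphi,v,\psi,\eta)$ of $X\times U\times X'\times Y'$ write
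    \[
        (x,y):=M_\lambda(\varphi,v),\qquad(x^*,u^*):=M_\lambda^*(\psi,\eta),
    \]
    and define
    \[
        F_N(\zeta):=\begin{pmatrix}
            x\vee\varphi_0\vee\big((\psi/p)^{p'-1}\wedge N\varphi_0\big)\\
            v_0\vee\big((u^*)^{p'-1}\wedge Nv_0\big)\\
            x^*\vee(\varphi/p')^{p-1}\\
            \eta_0\vee y^{p-1}
        \end{pmatrix}.
    \]
    The map $F_N$ is continuous, and it is increasing in $\zeta$ and in $N$. Note that $x^*=S'\psi+Q\eta$ for a positive bounded operator $Q$. Put
    \[
        \bar\eta:=\eta_0\vee(Ny_0)^{p-1},\qquad\bar\psi:=(I-S')^{-1}\big(Q\bar\eta+(N\varphi_0)^{p-1}\big).
    \]
    By \eqref{eq:seed}, $\bar\zeta:=(N\varphi_0,Nv_0,\bar\psi,\bar\eta)$ satisfies $F_N(\bar\zeta)\le\bar\zeta$. Hence the iterates of $F_N$ starting at $0$ increase to a fixed point $\zeta_{\lambda,N}$. It lies below every positive $\zeta$ with $F_N(\zeta)\le\zeta$, and in particular it increases with $N$.

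    \emph{Step 2: An estimate independent of $\lambda$ and $N$.} Let $(\varphi,v,\psi,\eta)=\zeta_{\lambda,N}$, let $x,y,x^*,u^*$ be as above, and set
    \begin{gather*}
        \alpha:=\lambda(\varphi-x),\qquad\beta:=\lambda(\psi-x^*),\\
        \xi:=\varphi\wedge\psi^{p'-1},\qquad g:=\varphi-\xi,\qquad h:=\psi-\xi^{p-1}.
    \end{gather*}
    These functions are positive, $gh=0$, and $\xi\ge\varphi/p'$. We estimate
    \[
        \Theta:=[M_\lambda(\xi,v),(\xi^{p-1},\eta)]=[M_\lambda(\varphi-g,v),(\psi-h,\eta)]
    \]
    from both sides. Let $\Theta_0:=[M_\lambda(\varphi,v),(\psi,\eta)]$. Expanding and omitting the positive term $[M_\lambda(g,0),(h,0)]$, we get
    \begin{align*}
        \Theta&\ge\Theta_0-\lambda\dual{g}{x^*}-\lambda\dual{x}{h}\\
        &=\lambda\norm{\xi}^p+\big(\Theta_0-\lambda\dual{\varphi}{\psi}\big)+\dual{g}{\beta}+\dual{\alpha}{h};
    \end{align*}
    the equality uses that $\varphi\psi-g\psi-\varphi h=\xi^p$, which is true since $gh=0$. Computing $\Theta_0$ once with $M_\lambda$ and once with $M_\lambda^*$ gives
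    \[
        \Theta_0-\lambda\dual{\varphi}{\psi}=\dual{y}{\eta}-\dual{\alpha}{\psi}=\dual{v}{u^*}-\dual{\varphi}{\beta}.
    \]
    We average these two expressions with the coefficients $1/p'$ and $1/p$ and obtain
    \begin{equation}\label{eq:lower}
        \Theta\ge\lambda\norm{\xi}^p+\frac{\dual{v}{u^*}}{p}+\frac{\dual{y}{\eta}}{p'}
        +\Big\langle\alpha,\frac{\psi}{p}-\xi^{p-1}\Big\rangle+\Big\langle\frac{\varphi}{p'}-\xi,\beta\Big\rangle .
    \end{equation}
    Now we use the fixed point equation pointwise.
    \begin{itemize}
        \item Where $\beta>0$, we have $\psi=(\varphi/p')^{p-1}$ and thus $\xi=\varphi/p'$. So the last term of \eqref{eq:lower} vanishes.
        \item Where $\alpha>0$, we have $\varphi^{p-1}\le\psi/p$ or $\varphi=\varphi_0$. In the first case $\xi^{p-1}\le\psi/p$. In the second case $\xi\le\varphi_0$, and $\alpha\le Sf_0$ by \eqref{eq:seed} because $x\ge x_0$. So the fourth term is at least $-\norm{f_0}\norm{\varphi_0}^{p-1}$.
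        \item We have $v^p\le vu^*+v_0^p$ and $\eta^{p'}\le y\eta+\eta_0^{p'}$.
    \end{itemize}
    With $c_0:=\norm{f_0}\norm{\varphi_0}^{p-1}+\norm{v_0}^p+\norm{\eta_0}^{p'}$ we conclude that
    \[
        \Theta\ge\lambda\norm{\xi}^p+\frac1p\norm{v}^p+\frac1{p'}\norm{\eta}^{p'}-c_0 .
    \]

    For the upper bound we apply Young's inequality $rs\le\frac tp r^p+\frac{t^{1-p'}}{p'}s^{p'}$ to the two summands of $\Theta$, with $t=1+\varepsilon/\lambda$ and $t=1+\varepsilon$, respectively. Then \eqref{eq:contraction}, applied to $(\xi,v)$, gives
    \[
        \Theta\le\frac\lambda p\norm{\xi}^p+\frac{1-\varepsilon}{p}\norm{v}^p
        +\frac{\lambda(1+\varepsilon/\lambda)^{1-p'}}{p'}\norm{\xi}^p+\frac{(1+\varepsilon)^{1-p'}}{p'}\norm{\eta}^{p'} .
    \]
    Comparing the two bounds yields
    \[
        \frac{\lambda\big(1-(1+\varepsilon/\lambda)^{1-p'}\big)}{p'}\norm{\xi}^p+\frac\varepsilon p\norm{v}^p
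        +\frac{1-(1+\varepsilon)^{1-p'}}{p'}\norm{\eta}^{p'}\le c_0 .
    \]
    The first coefficient is positive and continuous in $\lambda\ge1$, and it tends to $\varepsilon/p$ as $\lambda\to\infty$. Since $\varphi\le p'\xi$, the norms of $\varphi$, $v$ and $\eta$ are bounded independently of $\lambda$ and $N$.

    \emph{Step 3: Removing the truncation.} For fixed $\lambda$, the inequality $\psi\le(I-S')^{-1}(Q\eta+\varphi^{p-1})$ bounds $\psi$ as well. So $\zeta_{\lambda,N}$ increases and converges in norm to some $\zeta_\lambda$ as $N\to\infty$, and $F_N(\zeta_\lambda)\le\zeta_\lambda$ for every $N$. As $\varphi_0$ and $v_0$ are strictly positive, a positive $\zeta$ satisfies $F_N(\zeta)\le\zeta$ for all $N$ if and only if it lies in
    \[
        \mathcal S_\lambda:=\{\zeta\ge0:\ \varphi\ge\varphi_0,\ v\ge v_0,\ \eta\ge\eta_0,\ \text{and \eqref{eq:comparable} and \eqref{eq:super} hold for this }\lambda\}.
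    \]
    Thus $\zeta_\lambda$ is the least element of the closed set $\mathcal S_\lambda$. By Step~2 and \eqref{eq:comparable}, the family $(\zeta_\lambda)_{\lambda\ge1}$ is norm bounded.

    \emph{Step 4: The limit $\lambda\to\infty$.} We claim that $\mathcal S_\lambda\subseteq\mathcal S_\kappa$ for $0<\kappa<\lambda$. Let $\zeta\in\mathcal S_\lambda$. If $z=E_\lambda(\varphi,v)$, then $z=E_\kappa(f,v)$ for $f=x+\frac\lambda\kappa(\varphi-x)\ge\varphi$. Therefore
    \[
        M_\kappa(\varphi,v)\le M_\kappa(f,v)=M_\lambda(\varphi,v),
    \]
    which gives the first inequality in \eqref{eq:super} for $\kappa$. The second inequality in \eqref{eq:super} says precisely that
    \[
        \dual{\calA z}{\psi}+\dual{\calC z}{\eta}\le\dual{u}{v^{p-1}}
    \]
    for all $z$ in the cone $E_\lambda(X_+\times U_+)=\{z\in\calD_+:\calA z\le\lambda x\}$. This cone increases with $\lambda$, and the claim follows.

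    Consequently $\zeta_\lambda$ increases with $\lambda$. Being norm bounded, it converges as $\lambda\to\infty$, and its limit belongs to $\mathcal S_\kappa$ for every $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    ``(ii) $\Rightarrow$ (i)'': Take $q=p$ in \eqref{eq:all-q} and differentiate at $\tau=0$. This shows that $\psi\varphi^{1-p}$ is an energy weight of type $(\omega,\gamma)$.

    ``(i) $\Rightarrow$ (ii)'': By Theorem~\ref{thm:bounded-real} and the continuity of $G$, there is an energy weight of a type $(\omega_1,\gamma_1)$ with $\omega_1<\omega$ and $\gamma_1<\gamma$. Let $w$ be any such weight. Replacing $A$ by $A-\omega$ and taking $\gamma u$ as the input, we may assume that $\omega=0$ and $\gamma=1$. Choose $\varepsilon\in(0,1)$ with $\varepsilon\le-p\,\omega_1$ and $(1+\varepsilon)\gamma_1^p\le1-\varepsilon$. After $\mu$ is replaced by $(1+\varepsilon)w\mu$, inequality \eqref{eq:strict} holds. Let $\varphi,v,\psi,\eta$ be given by Proposition~\ref{prop:core}. Returning to the original measure multiplies $\psi$ by $(1+\varepsilon)w$. Since $p(p')^{p-1}=k_p^p$, \eqref{eq:comparable} gives the asserted bounds for $\psi\varphi^{1-p}$.

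    It remains to prove \eqref{eq:all-q}. We divide states, inputs and outputs by $\varphi$, $v$ and $\eta^{p'-1}$, and give the state component the measure $\lambda\varphi\psi\mu$. The two inequalities in \eqref{eq:super} then say that the positive operator $M_\lambda$ is contractive for the $L^\infty$-norms and for the $L^1$-norms. By interpolation,
    \[
        \lambda\norm{x}_{(q)}^q+\norm{y}_{(q)}^q\le\lambda\norm{f}_{(q)}^q+\norm{u}_{(q)}^q\quad\text{if }(x,y)=M_\lambda(f,u)
    \]
    and $1\le q<\infty$. Given a trajectory on $[0,\tau]$, let $\lambda=n/\tau$ and let $x_k,u_k,y_k$ be its Euler approximation from Lemma~\ref{lem:euler}. Summation and Jensen's inequality give
    \[
        \norm{x_n}_{(q)}^q+\frac\tau n\sum_{k=1}^n\norm{y_k}_{(q)}^q\le\norm{x(0)}_{(q)}^q+\int_0^\tau\norm{u(t)}_{(q)}^q\dx t .
    \]
    Lemma~\ref{lem:euler} applies by \eqref{eq:contraction}. So the approximations converge almost everywhere along a subsequence, and Fatou's lemma yields \eqref{eq:all-q}. As all measures are finite, the case $q=\infty$ follows by taking $q$-th roots and letting $q\to\infty$.
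\end{proof}

\subsection{Positive semigroups}

A positive operator on $L^p(\nu)$, where $\nu$ is a finite measure, is called \emph{doubly sub-Markovian} if it is contractive for the norms of $L^1(\nu)$ and $L^\infty(\nu)$. It is then contractive for all $L^q(\nu)$-norms.

\begin{corollary}\label{cor:semigroup}
    Let $A$ generate a positive $C_0$-semigroup $(T(t))_{t\ge0}$ on $X=L^p(\Omega,\mu)$. The following are equivalent.
    \begin{enumerate}[\upshape(i)]
        \item There are a weight $w$ and $\omega\in\bbR$ such that $\norm{T(t)x}_w\le e^{\omega t}\norm{x}_w$ for all $x\in X$ and $t\ge0$.
        \item There are $\omega\in\bbR$ and $b\ge1$ such that, for all positive $x\in X_1$,
        \[
            \dual{(Ax-\omega x)^+}{x^{p-1}}\le b\dual{(Ax-\omega x)^-}{x^{p-1}} .
        \]
        \item For every $\omega>s(A)$ there are a strictly positive $\varphi\in X$ and a finite measure $\nu$ equivalent to $\mu$ such that $V\colon x\mapsto x/\varphi$ is an isomorphism from $X$ onto $L^p(\nu)$ and all operators $e^{-\omega t}VT(t)V^{-1}$ are doubly sub-Markovian.
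    \end{enumerate}
    If $\norm{T(t)}\le e^{\omega_1t}$ for all $t\ge0$ and $\omega>\omega_1$, then in (iii) one can achieve $\norm{V}\norm{V^{-1}}\le k_p$. This constant is best possible.
\end{corollary}

\begin{proof}
    Take $U=Y=\{0\}$. Assertion (i) says that there is an energy weight, so it is equivalent to (ii) by Theorem~\ref{thm:kyp} with $a=1$ and $\sigma=0$. Clearly (iii) implies (i). If (i) holds, let $\varphi$ and $\psi$ be as in the proof of Theorem~\ref{thm:main}. By \eqref{eq:super} and the exponential formula,
    \[
        T(t)\varphi\le e^{\omega t}\varphi\qquad\text{and}\qquad T(t)'\psi\le e^{\omega t}\psi .
    \]
    This is (iii) with $\nu=\varphi\psi\mu$. As $\norm{Vx}^p=\dual{\psi\varphi^{1-p}}{\abs x^p}$, the bound $k_p$ is the last assertion of that theorem for $w=1$.

    For optimality, let $A=\big(\begin{smallmatrix}-1&k_p\\0&-1\end{smallmatrix}\big)$ on $\bbR^2$ with the $\ell^p$-norm. Young's inequality $k_p\abs{x_2}\abs{x_1}^{p-1}\le\abs{x_2}^p+\abs{x_1}^p$ shows that $A$ is dissipative. If (iii) holds for some $\omega>0$ with $\nu=\varphi\psi\mu$, then $A\varphi\le\omega\varphi$ and $A'\psi\le\omega\psi$. Hence $k_p\varphi_2\le(1+\omega)\varphi_1$ and $k_p\psi_1\le(1+\omega)\psi_2$. It follows that $\norm V\norm{V^{-1}}\ge k_p/(1+\omega)$.
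\end{proof}

\begin{remark}
    (a) One cannot take $\omega=\omega_1$ in general: for the translation group on $L^p(\bbR)$, no non-zero positive $\varphi\in X$ satisfies $T(t)\varphi\le\varphi$ for all $t\ge0$.

    (b) The choice $A=S-I$ shows that every positive operator $S$ on $L^p$ with $\norm S<1$ is similar to a doubly sub-Markovian operator, by a lattice isomorphism of distortion at most $k_p$. Lattice inequalities for doubly sub-Markovian operators therefore pass to positive contractions, after scaling and taking a limit. For example, Akcoglu's maximal ergodic inequality \cite{Akcoglu} follows, with an extra factor $k_p$, from that of Dunford and Schwartz. A proof of Akcoglu's theorem without dilations was recently given in \cite{NCA}.
\end{remark}

\section{$L^p$-admissibility of observation and control operators}\label{sec:admissibility}

The Weiss conjecture \cite{Weiss91} predicts that admissibility is equivalent to a resolvent estimate. For contraction semigroups on Hilbert spaces it is true for scalar outputs \cite{JP} and false for infinite-dimensional ones \cite{JPP}. For positive systems we prove a uniform version that is valid for every $p$ and for outputs in any $L^p$-space.

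Let $A$ generate a contraction semigroup on $X$ with $s(A)<0$, and let $\rho$ be a weight. We think of $\rho$ as the mass density or heat capacity in the equation $\rho\dot x=Ax$. The operator $A_\rho:=\rho^{-1}A$ is invertible and dissipative for $\norm{\,\cdot\,}_\rho$. So it generates a $C_0$-semigroup $(T_\rho(t))_{t\ge0}$ that is contractive for this norm.

\begin{theorem}\label{thm:weiss}
    Let $A$ generate a positive $C_0$-semigroup on $X=L^p(\Omega,\mu)$ with $s(A)<0$. Let $Y$ be an $L^p$-space, let $C\in\calL(X_1,Y)$ be positive, and let $K\ge0$. The following are equivalent.
    \begin{enumerate}[\upshape(i)]
        \item One has $\norm{Cx}^p\le pK^p\dual{-Ax}{x^{p-1}}$ for all $x\in R(0,A)X_+$.
        \item There is a function $w$ with $0\le w\le K^p$ such that $p\dual{Ax}{wJx}+\norm{Cx}^p\le0$ for all $x\in X_1$.
    \end{enumerate}
    They imply that $\norm{CT(\cdot)x}_{L^p((0,\infty);Y)}\le K\norm x$ for all $x\in X_1$. If the semigroup is contractive, then they are also equivalent to each of the following.
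    \begin{enumerate}[\upshape(i),start=3]
        \item One has $\norm{CT_\rho(\cdot)x}_{L^p((0,\infty);Y)}\le K\norm{x}_\rho$ for all weights $\rho$ and all $x\in X_1$.
        \item One has $\norm{CR(\lambda,A_\rho)x}\le K(p'\lambda)^{-1/p'}\norm{x}_\rho$ for all weights $\rho$, all $x\in X$ and all $\lambda>0$ (equivalently, for $\lambda=1$).
    \end{enumerate}
\end{theorem}

\begin{proof}
    The equivalence of (i) and (ii) is Theorem~\ref{thm:kyp} with $U=\{0\}$, $\calC_1=\calC_2=C$, $a=0$ and $b=K^p$.

    ``(ii) $\Rightarrow$ (iii)'': Along a classical solution of $\rho\dot x=Ax$, the derivative of $\dual{\rho w}{\abs x^p}$ is $p\dual{Ax}{wJx}\le-\norm{Cx}^p$. Now integrate. For $\rho=1$ this does not use contractivity.

    ``(iii) $\Rightarrow$ (iv)'': Take Laplace transforms and use H\"older's inequality.

    ``(iv) $\Rightarrow$ (i)'': Let $x=R(0,A)f$ with $f\ge0$. Since $(1-A_\rho)x=x+f/\rho$, the case $\lambda=1$ of (iv) gives
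    \[
        \norm{Cx}^p\le K^p(p')^{1-p}\int_\Omega\rho\,(x+f/\rho)^p\dx\mu .
    \]
    At each point the integrand is a convex function of $\rho\in(0,\infty)$. Its infimum is $p(p')^{p-1}fx^{p-1}$, and is approached as $\rho$ tends to $\rho_*:=(p-1)f/x$; here $\rho_*:=\infty$ where $x=0$. For the weights $\rho_n:=(\rho_*\vee\frac1n)\wedge n$ the integrands decrease to this infimum, and (i) follows by dominated convergence.
\end{proof}

Putting $p=1$ formally turns (i) into $\norm{CA^{-1}f}\le K\norm f$ for $f\ge0$. This always holds for some $K$, in agreement with the automatic $L^1$-admissibility in \cite[Section~3.1]{AGPS}. For control operators the theorem reduces a uniform admissibility estimate to a family of stationary problems.

\begin{corollary}
    Suppose that Assumption~\ref{ass} holds, that the semigroup is contractive, and that $s(A)<0$. For $K\ge0$ the following are equivalent.
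    \begin{enumerate}[\upshape(i)]
        \item For every weight $\rho$ and every $\tau>0$, the mild solutions of $\rho\dot x=A_{-1}x+Bu$ with $x(0)=0$ satisfy $\norm{x(\tau)}_\rho\le K\norm{u}_{L^p((0,\tau);U)}$.
        \item For every weight $\rho$, the solutions of $A_{-1}x+Bu=\rho x$ satisfy $p\norm{x}_\rho^p\le K^p\norm{u}^p$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    The equation in (i) means $\dot x=A_\rho(x-R(0,A_{-1})Bu)$. With respect to the pairing of $L^p(\rho\mu)$ and $L^{p'}(\rho\mu)$, its dual system has the generator $\rho^{-1}A'$ and the positive observation operator $B'$, which does not depend on $\rho$. The input map and the dual output map have the same norm \cite{Weiss89}. So (i) and (ii) are the assertions (iii) and (iv) of Theorem~\ref{thm:weiss} for $A'$, $B'$, the exponent $p'$ and $\lambda=1$.
\end{proof}

\begin{examples}\label{exa:admissibility}
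    (a) It matters that Theorem~\ref{thm:weiss}(i) is required only on $R(0,A)X_+$. Let $Ax=-x'$ on $L^p(0,1)$ with $x(0)=0$, and let $Cx=x(1/2)$. The inequality in (i) reads $x(1/2)\le Kx(1)$. It holds with $K=1$ on $R(0,A)X_+$, which consists of increasing functions. It fails for every $K$ on the positive cone of $X_1$.

    (b) Admissibility for one density does not imply that an energy weight exists. On $\ell^2$, let $(Ax)_n=-4^nx_n$ and $Cx=\sum_n2^nx_n$. The observability Gramian has the entries $2^{n+m}/(4^n+4^m)\le2^{-\abs{n-m}}$, so $C$ is $L^2$-admissible. Now take $x_n=2^{-n}$ for $1\le n\le N$ and $x_n=0$ otherwise. Then \eqref{eq:energy} would give $N^2\le cN$ with $c$ independent of $N$.
\end{examples}

\section{An application to positive perturbations}\label{sec:perturbation}

Let $A$ generate a positive $C_0$-semigroup, and let $P\in\calL(X_1,X)$ be positive with spectral radius $r(PR(\lambda,A))<1$ for some $\lambda>s(A)$. On $L^1$, Desch's theorem states that $A+P$ is a generator \cite{Voigt}. On $L^p$ this is false \cite{Arendt}. There are substitutes for analytic semigroups \cite{AR} and for perturbations that factor through one of the limit-cases \cite{AGPS,BE,BJVW}. The next result needs neither assumption.

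\begin{corollary}
    Let $A$ generate a positive contraction semigroup on $X=L^p(\Omega,\mu)$. Let $P\in\calL(X_1,X)$ be positive, and let $\lambda>0$ satisfy $r(PR(\lambda,A))<1$. Assume that, for some $\kappa\in[0,1)$,
    \begin{equation}\label{eq:desch}
        \dual{Px}{x^{p-1}}\le\kappa\dual{\lambda x-Ax}{x^{p-1}}\qquad\text{for all }x\in R(\lambda,A)X_+ .
    \end{equation}
    Then $A+P$ generates a positive $C_0$-semigroup whose norm at time $t$ is at most $(1-\kappa)^{-1/p}e^{\lambda t}$.
\end{corollary}

\begin{proof}
    Apply Theorem~\ref{thm:kyp} to $A-\lambda$ with $U=\{0\}$, $\calC_1=pP$, $\calC_2=I$, $a=0$ and $b=\kappa$. It gives a function $w_0$ with $0\le w_0\le\kappa$ such that
    \[
        \dual{Ax-\lambda x}{w_0Jx}+\dual{\abs{Px}}{\abs x^{p-1}}\le0\qquad(x\in X_1).
    \]
    The weight $w:=w_0+1-\kappa$ takes values in $[1-\kappa,1]$. Since $\dual{Ax-\lambda x}{Jx}\le0$, the operator $A+P-\lambda$ is dissipative for $\norm{\,\cdot\,}_w$. For $\lambda_1\ge\lambda$ we have $0\le PR(\lambda_1,A)\le PR(\lambda,A)$. Hence $\lambda_1-A-P$ has the positive inverse $R(\lambda_1,A)\sum_{n\ge0}(PR(\lambda_1,A))^n$. The Lumer--Phillips theorem completes the proof.
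\end{proof}

For $p=1$, condition \eqref{eq:desch} becomes $\norm{PR(\lambda,A)}\le\kappa$, which is the basic case of Desch's theorem. For $p=2$ it is a form bound. In contrast to the classical perturbation theory of forms, $A$ need not be sectorial, and the bound is needed only on $R(\lambda,A)X_+$.

\appendix

\section{Convergence of the implicit Euler scheme}\label{app:euler}

The following routine lemma was used in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:euler}
    Suppose that Assumption~\ref{ass} holds with $s(A)<0$, and that $\lambda\norm x^p+\norm y^p\le\lambda\norm f^p$ whenever $\lambda>0$ and $(x,y)=M_\lambda(f,0)$. Let $(x,u)$ be a trajectory on $[0,\tau]$ with output $y$. For $n\in\bbN$ put $\lambda:=n/\tau$ and $t_k:=k/\lambda$, let $u_k$ be the mean of $u$ over $[t_{k-1},t_k]$, and define
    \[
        x_0:=x(0),\qquad(x_k,y_k):=M_\lambda(x_{k-1},u_k)\quad(1\le k\le n).
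    \]
    Then $x_n\to x(\tau)$ in $X$ as $n\to\infty$, and the step functions with value $y_k$ on $(t_{k-1},t_k)$ converge to $y$ in $L^p((0,\tau);Y)$.
\end{lemma}

\begin{proof}
    Let $\bar x_k$ and $\bar y_k$ be the means of $x$ and $y$ over $[t_{k-1},t_k]$, and let $\bar x_0:=x(0)$. The trajectory is continuous with values in $\calD$. Hence $\calA(\bar x_k,u_k)=\lambda(x(t_k)-x(t_{k-1}))$ and $\calC(\bar x_k,u_k)=\bar y_k$. This means that
    \[
        (\bar x_k,\bar y_k)=M_\lambda(\bar x_{k-1}+r_k,u_k),\qquad r_k:=(\bar x_k-\bar x_{k-1})-\big(x(t_k)-x(t_{k-1})\big).
    \]
    For $k\ge2$, each of the two differences in $r_k$ is $1/\lambda$ times an average of $\dot x$ over $[t_{k-2},t_k]$. Moreover, $r_1\to0$. The uniform continuity of $\dot x$ therefore gives $\sum_{k=1}^n\norm{r_k}\to0$. By linearity, the error of the scheme is the sum of its responses, with zero input, to the individual vectors $r_k$. The hypothesis and Minkowski's inequality thus yield
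    \[
        \Big(\norm{x_n-\bar x_n}^p+\frac1\lambda\sum_{k=1}^n\norm{y_k-\bar y_k}^p\Big)^{1/p}\le\sum_{k=1}^n\norm{r_k}\to0 .
    \]
    The assertion follows because $x$ and $y$ are continuous.
\end{proof}

\end{document}
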